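\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{thm}{section}
\def\zt{\zeta}
\def\zts{\zeta^{\star}}
\def\Zxy{\mathbf Z\langle x,y\rangle}
\def\Zp{\mathbf Z/p\mathbf Z}
\def\HH{\mathfrak H}
\begin{document}
\title{Averaging operators and the duality of mod $p$ multiple harmonic sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of Hoffman's duality theorem for multiple harmonic
sums modulo a prime $p$. The sums are obtained by repeatedly averaging the
polynomial $1+t+\dots+t^{p-2}$ over $[0,t]$ and $[t,1]$, and the theorem
holds because this polynomial changes sign mod $p$ under $t\mapsto 1-t$.
The argument takes place entirely in characteristic $p$, needs no binomial
sums, and gives both the star and the non-star form of the theorem, for all
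primes and all weights.
\end{abstract}

\section{Introduction}
To a composition $I=(i_1,\dots,i_k)$, that is, a nonempty string of positive
integers, one attaches the multiple harmonic sums
$$
\zt_n(I)=\sum_{n\ge n_1>\dots>n_k\ge1}\frac1{n_1^{i_1}\cdots n_k^{i_k}},
\qquad
\zts_n(I)=\sum_{n\ge n_1\ge\dots\ge n_k\ge1}\frac1{n_1^{i_1}\cdots n_k^{i_k}} .
$$
When $n=p-1$ with $p$ prime they can be reduced mod $p$, and their residues
obey a duality theorem due to M. E. Hoffman \cite{H}.

The theorem has two forms. Write $|I|=i_1+\dots+i_k$, and let $I^*$ be the
composition of $|I|$ whose proper partial sums form the complement of
$$
\{i_1,\ i_1+i_2,\ \dots,\ i_1+\dots+i_{k-1}\}
$$
in $\{1,\dots,|I|-1\}$. The first form (Theorem 4.6 of \cite{H}) is
\begin{equation}
\label{star}
\zts_{p-1}(I)\equiv-\zts_{p-1}(I^*)\mod p .
\end{equation}
For the second, put $\HH^1=\mathbf Z1+\Zxy y$, where $x$ and $y$ do not
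commute. Let $\chi_p:\HH^1\to\Zp$ be the additive map taking $1$ to $1$ and
$x^{i_1-1}y\cdots x^{i_k-1}y$ to $\zt_{p-1}(I)$, and let $\psi$ be the
substitution $x\mapsto x+y$, $y\mapsto-y$. Then Theorem 4.7 of \cite{H} reads
\begin{equation}
\label{nonstar}
\chi_p(\psi(w))=\chi_p(w)\quad\text{for all $w\in\HH^1$}.
\end{equation}

The earlier proofs known to us all establish an identity in characteristic
zero and then reduce it. Hoffman obtains (\ref{star}) from a binomial identity
for the $\zts_n(I)$, found independently by G. Kawashima \cite{K}, and passes
to (\ref{nonstar}) using the antipode of the quasi-symmetric functions.
The binomial identity was proved again by S. Yamamoto \cite{Y} with multiple
integrals, by K. Sakugawa and S. Seki \cite{SS} with formal integral
operators, and by Seki and Yamamoto \cite{SY} with connected sums.
Other routes to the duality use a connection formula of Landen type
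(K. Imatomi \cite{I}), $q$-sums at roots of unity (H. Bachmann, Y. Takeyama
and K. Tasaka \cite{BTT}), or a discrete analogue of the iterated integral for
multiple zeta values (T. Maesaka, Seki and T. Watanabe \cite{MSW}).

Here we show that no intermediate identity of this kind is needed. The closest
earlier work is Yamamoto's. Our two operators are the one-variable
integrations that make up his multiple integral, and the idea of exchanging
them by $t\mapsto1-t$ is his; equivalents of the operator formulas in
(\ref{basis}) below also occur in \S2.3 of \cite{SS}. What we add consists of
two observations. First, if the operators act on polynomials over $\Zp$, then
all the sums come from one polynomial $g$, which is odd under $t\mapsto 1-t$.
The change of variable is then by itself the congruence (\ref{star}).
Second, $\psi$ is the same exchange of operators, so (\ref{nonstar}) follows
as well. The oddness of $g$ is not new: it is the derivative of the familiar
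symmetry of the truncated logarithm $\sum_{n=1}^{p-1}t^n/n$ (see \cite{EG}).

In \S2 we express the sums by means of the operators, and in \S3 we prove
(\ref{star}) and (\ref{nonstar}). Neither section uses any result from the
literature. For completeness, \S4 recovers Hoffman's binomial identity from
the same operators.

\section{Averaging Operators and Harmonic Sums}
Fix a prime $p$, and let $V$ be the space of polynomials over $\Zp$ of degree
at most $p-2$, with basis $e_n=t^{n-1}$ for $1\le n\le p-1$. Each $f\in V$ has
an antiderivative $F$ of degree less than $p$, unique up to an additive
constant, and we write $\int_a^bf=F(b)-F(a)$. The averages of $f$ to the left
and to the right of $t$ are
$$
Af=\frac1t\int_0^tf,\qquad Bf=\frac1{1-t}\int_t^1f .
$$
For $f=e_n$ we may take $F=t^n/n$, so
\begin{equation}
\label{basis}
Ae_n=\frac{e_n}n,\qquad
Be_n=\frac{1-t^n}{n(1-t)}=\frac{e_1+\dots+e_n}n,\qquad
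\int_0^1e_n=\frac1n .
\end{equation}
In particular, $A$ and $B$ map $V$ to itself. Put
$$
g=e_1+\dots+e_{p-1}=\frac{t-t^p}{t(1-t)} ,
$$
and for $I=(i_1,\dots,i_k)$ let
$$
W_I(x,y)=x^{i_k-1}\,(yx^{i_{k-1}-1})\cdots(yx^{i_1-1}) .
$$

\begin{thm}
\label{rep}
For every composition $I$ we have, in $\Zp$,
$$
\zts_{p-1}(I)=\int_0^1W_I(A,B)g,\qquad
\zt_{p-1}(I)=\int_0^1W_I(A,B-A)g .
$$
\end{thm}
\begin{proof}
By equations (\ref{basis}),
$$
BA^{i-1}e_n=\frac1{n^i}\sum_{m\le n}e_m,\quad
(B-A)A^{i-1}e_n=\frac1{n^i}\sum_{m<n}e_m,\quad
\int_0^1A^{i-1}e_n=\frac1{n^i} .
$$
Starting from $g=\sum_{n_1=1}^{p-1}e_{n_1}$, apply the first formula with
$i=i_1,\dots,i_{k-1}$ in turn, and then the third with $i=i_k$. This produces
the sum defining $\zts_{p-1}(I)$. Using the second formula in place of the
first produces $\zt_{p-1}(I)$.
\end{proof}

\section{Reflection and Mod $p$ Duality}
Both forms of the duality are instances of the following symmetry.

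\begin{thm}
\label{swap}
For every $W\in\Zxy$,
$$
\int_0^1W(A,B)g=-\int_0^1W(B,A)g .
$$
\end{thm}
\begin{proof}
Define $R:V\to V$ by $(Rf)(t)=f(1-t)$. If $F$ is an antiderivative of $f$ of
degree less than $p$, then $-F(1-t)$ is such an antiderivative of $Rf$. Hence
$\int_a^bRf=\int_{1-b}^{1-a}f$, which gives
\begin{equation}
\label{refl}
RA=BR,\qquad RB=AR,\qquad \int_0^1Rf=\int_0^1f .
\end{equation}
Also $Rg=-g$: the denominator $t(1-t)$ is unchanged by $t\mapsto1-t$, and the
numerator $t-t^p$ changes sign because $(1-t)^p=1-t^p$. Therefore
\[
\int_0^1W(A,B)g=\int_0^1RW(A,B)g=\int_0^1W(B,A)Rg=-\int_0^1W(B,A)g .
\qedhere
\]
\end{proof}

\begin{thm}[Hoffman]
\label{main}
For every prime $p$,
\begin{itemize}
\item[1.] $\zts_{p-1}(I)\equiv-\zts_{p-1}(I^*)\mod p$ for all compositions $I$;
\item[2.] $\chi_p(\psi(w))=\chi_p(w)$ for all $w\in\HH^1$.
\end{itemize}
\end{thm}
\begin{proof}
The word $W_I$ has $|I|-1$ letters, and the $j$th from the right is $y$
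exactly when $j$ is a proper partial sum of $I$. Thus
$W_{I^*}(x,y)=W_I(y,x)$. By Theorem \ref{rep}, part (1) is the case $W=W_I$ of
Theorem \ref{swap}.

Part (2) is trivial for $w=1$, so let $w=\overline Wy$, where $W\in\Zxy$ and
the bar reverses each word. Every word is some $W_I$, and
$\overline{W_I}\,y=x^{i_1-1}y\cdots x^{i_k-1}y$. So Theorem \ref{rep} and
additivity give
$$
\chi_p(\overline Wy)=\int_0^1W(A,B-A)g\quad\text{for all $W\in\Zxy$}.
$$
Since $\psi(w)=-\overline{W(x+y,-y)}\,y$, it follows that
$$
\chi_p(\psi(w))=-\int_0^1W(B,A-B)g=\int_0^1W(A,B-A)g=\chi_p(w),
$$
where the middle equality is Theorem \ref{swap} for the polynomial $W(x,y-x)$.
\end{proof}

For example, $(3,1)^*=(1,1,2)$, and in $\Zp$ the proof reads
$$
\zts_{p-1}(3,1)=\int_0^1BAAg=-\int_0^1ABBg=-\zts_{p-1}(1,1,2).
$$

\begin{remarks}
1. The only integers inverted are $1,\dots,p-1$, and the operators never raise
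degrees. This is why the proof covers $p=2$ and needs no inequality between
$p$ and $|I|$.
\par\noindent
2. In \S1 of \cite{Y} the reflection is applied to a real integral beginning
with a single monomial $t^{n-1}$. To get from there to (\ref{star}) one expands
$(1-t)^{n-1}$, sums the resulting identities over $n$, interchanges the
summations, evaluates $\sum_{n<p}\binom{n-1}{m-1}$, and reduces
$\binom{p-1}m$ mod $p$. The equation $Rg=-g$ replaces all of these steps.
\par\noindent
3. The proofs by connected sums (\cite{SY}, presented in short form in \S6 of
\cite{S}, and \cite{MSW}) each require an auxiliary family of sums indexed by
pairs of compositions, a kernel built from binomial coefficients, and two
telescoping identities for that kernel. Each yields one of the forms
(\ref{star}), (\ref{nonstar}), leaving the other to a separate equivalence.
In the proof above the only sum evaluated is a geometric series.
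\end{remarks}

\section{The Identity in Characteristic Zero}
Although it played no part above, the binomial identity (Theorem 4.2 of
\cite{H}) is also a consequence of equations (\ref{basis}) and (\ref{refl}).
The derivation is essentially that of \cite{Y}. As usual, $\zts_0(I)=0$.

\begin{thm}[Hoffman]
For every composition $I$ and integer $n\ge0$,
$$
\sum_{j=0}^n\sum_{m=0}^j(-1)^m\binom jm\zts_m(I)=-\zts_n(I^*) .
$$
\end{thm}
\begin{proof}
Define $A$, $B$ and $R$ on $\mathbf Q[t]$ by the same formulas as before.
Equations (\ref{basis}) now hold for all $n\ge1$, and (\ref{refl}) is
unchanged. Put
$$
\lambda_I(f)=\int_0^1W_I(A,B)f,\qquad g_m=e_1+\dots+e_m=\frac{1-t^m}{1-t}.
$$
The proof of Theorem \ref{rep} shows that $\lambda_I(g_m)=\zts_m(I)$, while
(\ref{refl}) gives $\lambda_I(Rf)=\lambda_{I^*}(f)$. We have $g_0=0$, and for
$j\ge1$ the binomial theorem gives
$$
\sum_{m=0}^j(-1)^m\binom jm g_m=-(1-t)^{j-1}=-Re_j .
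$$
Sum over $j\le n$ and apply $\lambda_I$. The right-hand side becomes
$-\lambda_I(Rg_n)=-\zts_n(I^*)$.
\end{proof}

\end{document}
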